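\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\sh}{\hat s}
\newcommand{\RE}{\mathrm{Re}\,}

\begin{document}
\title{A Sum Rule Across the Charmonium Resonances in the Rare Decay
$B\to X_s\ell^+\ell^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that smoothly weighted moments of the lepton energy difference in
$B\to X_s\ell^+\ell^-$ have a local operator product expansion, even when the
weight covers the $\psi$ resonances. The derivation holds to all orders in
$\alpha_s$ and includes nonfactorizable charm loops. Its application to data
requires quark-hadron duality only in the form used for the $B$ lifetime. No
resonance phase, factorization hypothesis or resolved-photon shape function
enters. The kinetic energy of the $b$ quark and tree-level weak annihilation
drop out. We evaluate the moments at lowest order in $\alpha_s$, with power
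corrections, and construct one whose hadronic uncertainty we estimate at
$0.05$ in $C_9$, apart from duality violation. The corresponding figure for
the partial rates now in use is about $0.25$.
\end{abstract}
\maketitle

\section{Introduction}

The inclusive decay $B\to X_s\ell^+\ell^-$ offers a way to decide whether the
deviations seen in exclusive $b\to s\ell^+\ell^-$ modes come from new physics
or from charm loops. Its own long-distance effects must therefore be under
control. Cheung \cite{cheung} studied three uncertainties: the phase $\kappa$
of the $\psi$ amplitudes, the Fermi motion of the $b$ quark, and the lepton
momentum resolution. He found that the forward-backward asymmetry cannot be
told apart from that of the standard model (SM) in the ranges
\begin{equation}
\label{old}
-0.4\lesssim C_7(M_W)\lesssim0\,,\qquad 0\lesssim C_9(M_W)\lesssim4\,,\qquad
-8\lesssim C_{10}\lesssim-1\,.
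\end{equation}

Present analyses are much more precise \cite{huber,aclm}. They discard the
region of the $J/\psi$ and $\psi(2S)$, and take the factorizable charm loop
from $e^+e^-$ data \cite{ks}. At low dilepton mass $q^2$, the nonfactorizable
terms \cite{bir} become ``resolved-photon'' corrections of order
$\Lambda/m_b$, where $\Lambda$ is the hadronic scale. These depend on unknown
nonlocal matrix elements, survive when the hadronic mass cut is removed, and
are treated as an irreducible uncertainty of about $5\%$ \cite{resolved}. At
high $q^2$, weak annihilation is the largest hadronic error \cite{huber}, and
it is an open question how well local corrections describe the nonfactorizable
part of the resonances \cite{aclm}. One cannot simply integrate the rate over
the resonances. Beneke, Buchalla, Neubert and Sachrajda \cite{bbns} showed that
this integral has no operator product expansion (OPE), because it contains the
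modulus squared of the charm loop.

Our aim is to find observables without these problems. We consider
\begin{equation}
\label{D}
D[w]=\frac{1}{m_b\Gamma_0}\int d\Gamma\,(E_--E_+)\,w(\sh)\,,\qquad
\Gamma_0=\frac{G_F^2\alpha^2m_b^5}{768\pi^5}|V_{ts}^*V_{tb}|^2\,,
\end{equation}
where $E_\pm$ are the $\ell^\pm$ energies in the $B$ rest frame,
$\sh=q^2/m_b^2$, and $w$ is smooth and vanishes at small $\sh$. We show that
(i) $D[w]$ has a local OPE with all charm effects included, so that the
nonlocal $\Lambda/m_b$ terms are absent and no phase is needed as input,
(ii) its kinetic-energy correction vanishes to all orders in $\alpha_s$, and
(iii) charge-symmetric lepton smearing cannot feed the $\psi$ peaks into it.
To our knowledge, a local OPE through the narrow resonances has not been
obtained before for any observable of this decay.

Several ideas are borrowed. The contrast between terms linear and quadratic in
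the charm loop is that of Ref.~\cite{bbns}, where it is developed for the
vacuum correlator and applied to $B\to\pi\pi$. An OPE for exclusive amplitudes
above the narrow resonances is given in Ref.~\cite{highq}. An energy asymmetry
with weight $\mathrm{sgn}(E_--E_+)$ was introduced in Ref.~\cite{cmw}; that
weight is not smooth. Smooth weights and weights with zeros are familiar from
$e^+e^-$ annihilation and $\tau$ decay \cite{pqw}, and our sum over final
states follows Sterman \cite{sterman}.

Section II isolates the charge-odd part of the rate, and Sec.~III derives its
OPE. Section IV treats bound-state and detector smearing and gives the moments
explicitly. Section V estimates their sensitivity to the Wilson coefficients.
Section VI contains our conclusions.

\section{Calculation Framework}

We use ${\cal H}_{\rm eff}=-(4G_F/\sqrt2)V_{ts}^*V_{tb}\sum_iC_iO_i$ in the
basis of Refs.~\cite{cheung,bbl}. We work at lowest order in $G_F$ and $\alpha$
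and neglect $m_s$ and $m_\ell$. The meson $B$ contains a $b$ quark and is at
rest. With $q=p_++p_-$, the amplitude for $B\to X\ell^-(p_-)\ell^+(p_+)$ is
\begin{align}
{\cal M}&=\frac{G_F\alpha}{\sqrt2\,\pi}V_{ts}^*V_{tb}
\left[V_X^\mu\,\bar u\gamma_\mu v+C_{10}J_X^\mu\,\bar u\gamma_\mu\gamma_5v\right],
\qquad J_X^\mu=\langle X|J^\mu|B\rangle\,,\quad J^\mu=\bar s\gamma^\mu Lb\,,\\
V_X^\mu&=C_9J_X^\mu-\frac{2m_bC_7}{q^2}
\langle X|\bar s\,i\sigma^{\mu\nu}q_\nu Rb|B\rangle-\frac{16\pi^2}{q^2}K_X^\mu\,,
\label{V}
\end{align}
where $L,R=(1\mp\gamma_5)/2$. All resonance, rescattering and resolved-photon
effects reside in $K_X$. Let $j^\mu$ be the electromagnetic current of the
quarks, $H$ the QCD Hamiltonian, and $W=\int d^3x\sum_{i=1,\dots,6,8}C_iO_i$.
Then
\begin{equation}
\label{K}
K_X^\mu=i\int dt\,\langle X|T\,j^\mu(0)W(t)|B\rangle
=\langle X|\,j^\mu\frac{1}{H-m_B-i0}W+W\frac{1}{H-E_X-i0}\,j^\mu\,|B\rangle\,.
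\end{equation}

After the sum over lepton spins, the vector-vector and axial-axial lepton
tensors are even under $p_+\leftrightarrow p_-$, and the mixed tensor is odd.
For any weight $\Omega(p_-,p_+)$ that is odd under this exchange, it follows
that
\begin{align}
\int d\Gamma\,\Omega&=\RE\Big[C_{10}^*\sum_Xf_{\mu\nu}(p_B-p_X)\,
J_X^{\mu*}V_X^\nu\Big]\,,\label{odd}\\
f_{\mu\nu}(q)&\propto\int\frac{d^3p_+}{E_+}\frac{d^3p_-}{E_-}\,
\delta^4(q-p_+-p_-)\,\Omega\;
\mathrm{tr}(\slashed p_-\gamma_\nu\slashed p_+\gamma_\mu\gamma_5)\,.\nonumber
\end{align}
Equation (\ref{odd}) is exact in QCD and is linear in $K_X$. The term
$|K_X|^2$, which contains the $\psi$ peaks, has cancelled.

We call $\Omega$ \emph{admissible} if it is odd, is an infinitely
differentiable function of $p_\pm/m_b$, and vanishes for $q^2<q_{\min}^2$,
where $q_{\min}/m_b>0$ is held fixed. The boost to the dilepton rest frame is
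smooth for $q^2>0$. Hence $f_{\mu\nu}$ is then smooth for all $q$, and it
vanishes unless $q^0\ge q_{\min}$. The weight in Eq.~(\ref{D}) is admissible if
$w$ is smooth and vanishes near $\sh=0$.

\section{Sum Rule}

Our main result is the following. \emph{Let $\Omega$ be admissible, and hold
$m_c/m_b$ fixed, with $m_b$ not an even multiple of $m_c$. To every order in
$\alpha_s$ the heavy-quark expansion of Eq.~(\ref{odd}) has the form}
\begin{equation}
\label{ope}
\int d\Gamma\,\Omega=\Gamma_0\sum_n\frac{c_n[\Omega]}{m_b^{\,d_n-3}}\,
\frac{\langle B|{\cal O}_n|B\rangle}{2m_B}\,,
\end{equation}
\emph{where the ${\cal O}_n$ are local operators of dimension $d_n$ and the
$c_n$ are perturbative. There is no term of order $\Lambda/m_b$.}

To derive it we must show that, in every graph, the only long-distance regions
are those in which soft lines and a nearly static $b$ quark attach to a single
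hard subgraph. Collinear regions and charm thresholds have to be excluded. We
treat the $K_X$ term; the local terms of Eq.~(\ref{V}) are the special case in
which $W$ and $j$ merge into one vertex.

We use time-ordered perturbation theory and count $\mathbf q$ among the loop
momenta. Soft external momenta can be set to zero while we locate the
singularities. Read a graph from the initial state, through $X$, to the
conjugate initial state. Every intermediate state, of energy $E$, belongs to
one of four classes.
\begin{itemize}
\item[(A)] Before both $W$ and $j$, or after $J^\dagger$. The state has
$b$ number one and zero momentum. Its denominator $m_b-E$ vanishes only if the
$b$ quark is at rest and all other lines are soft.
\item[(B)] After $W$ and before $j$. The state has $b$ number zero and zero
momentum. Its denominator is $m_b-E+i0$.
\item[(B$'$)] After $j$ and before $W$. The state has $b$ number one, so that
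$E\ge m_b$. Its denominator obeys $m_b-q^0-E\le-q_{\min}$ on the support of
$f$ and never vanishes.
\item[(C)] After both $W$ and $j$, and before $J^\dagger$. The state has
$b$ number zero and momentum $-\mathbf q$. One of these states is $X$.
\end{itemize}

First we remove the denominators of class (C). Let these states have energies
$\epsilon_1,\dots,\epsilon_m$. If state $c$ is the final state, then
$q^0=m_b-\epsilon_c$. The denominators (A) and (B) do not depend on $c$.
Collect $f$, the factor $1/q^2$ and the denominators (B$'$) into one function
$g(\epsilon_c)$, which is smooth. At fixed loop momenta the sum over $c$ is
\begin{equation}
\label{cuts}
\sum_{c=1}^mg(\epsilon_c)\prod_{a<c}\frac1{\epsilon_c-\epsilon_a+i0}
\prod_{a>c}\frac1{\epsilon_c-\epsilon_a-i0}
=\int_{y_a\ge0}d^my\;\delta\Big(1-\sum_ay_a\Big)\,
g^{(m-1)}\Big(\sum_ay_a\epsilon_a\Big)\,.
\end{equation}
Indeed, the left side is the integral of $g(\epsilon)$ against the
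discontinuity of $\prod_a(\epsilon-\epsilon_a)^{-1}$. This is the divided
difference of $g$, and the right side is its Hermite--Genocchi representation.
The result is smooth in all the energies, also where they coincide. Soft or
collinear degeneracies among the states (C) therefore produce no singular
denominators.

Next we remove the denominators of class (B), which contain the charm
thresholds. Let ${\cal S}=\sum_l\mathbf k_l\cdot\partial/\partial\mathbf k_l$
generate a common rescaling of all loop momenta, including $\mathbf q$. It
rescales the momentum $\mathbf p_i$ of every line. For a state with kinetic
energy $T=E-\sum_im_i$ we have
\begin{equation}
\label{virial}
{\cal S}E=\sum_i\frac{\mathbf p_i^2}{E_i}\,,\qquad T\le{\cal S}E\le2T\,,
\end{equation}
because $\mathbf p_i^2/E_i=(E_i-m_i)(1+m_i/E_i)$. A state (B) with $E$ close to
$m_b$ consists of massless partons and $c\bar c$ pairs. Its kinetic energy is
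then at least $\delta/2$, where $\delta$ is the smallest positive number of the
form $m_b-2nm_c$. For the physical masses, $\delta=m_b-2m_c$.

By a smooth partition of unity we may suppose that $p$ of the denominators (B)
are small and that the others stay away from zero. All $p$ carry the \emph{same}
$+i0$. Feynman parameters $\alpha_n$ thus combine them into $(G+i0)^{-p}$, with
\begin{equation}
G=\sum_{n=1}^p\alpha_n(m_b-E_n)\,,\qquad {\cal S}G\le-\delta/2\,.
\end{equation}
Since ${\cal S}G$ does not vanish, we can write
\begin{equation}
\label{parts}
\frac1{(G+i0)^p}=\frac{(-1)^{p-1}}{(p-1)!}
\left(\frac1{{\cal S}G}\,{\cal S}\right)^{p+1}\big[G\ln(G+i0)-G\big]
\end{equation}
and integrate by parts. The bracket is bounded. The derivatives fall on smooth
functions of momenta and energies, on the factors $1/E_i$ of the lines, and on
the denominators (A). They make no soft singularity worse, since
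${\cal S}|\mathbf p|=|\mathbf p|$ and, as in Eq.~(\ref{virial}), each power of
${\cal S}$ acting on a kinetic energy is bounded by a multiple of that energy.
No class of graphs has been excluded, so this step covers Coulomb singularities
and anomalous thresholds as well as ordinary thresholds.

The only singular factors left are the $1/|\mathbf p|$ of soft lines and the
denominators (A). In any such region the hard lines join $W$, $j$ and
$J^\dagger$ into one subgraph, with $f$ counted as a hard line, because the
energy $m_b$ must flow through these vertices. A derivative of this subgraph
with respect to a soft momentum or energy only raises the powers of the
denominators (B), or differentiates smooth factors such as Eq.~(\ref{cuts}).
The two steps above apply again. The hard subgraph therefore has a Taylor
expansion in the soft momenta to any order, whose own infrared regions are of
the same soft type. This is the region structure of an inclusive width. As in
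that case \cite{hqe}, the Taylor terms are the vertices of gauge-invariant
local operators, and the soft parts are their matrix elements. The
dimension-four operators do not contribute at order $\Lambda/m_b$, by rotational
invariance and the equation of motion. This gives Eq.~(\ref{ope}).

The derivation fails for the rate, as it should. The term $|K_X|^2$ has states
(B) on both sides of the cut, with opposite signs of $i0$. They cannot be
combined into one $G+i0$, and their pinch is the factor $1/\Gamma_\psi$ found
in Ref.~\cite{bbns}.

Like every heavy-quark expansion of a decay rate, Eq.~(\ref{ope}) does not
control terms that are invisible at all orders. Neglecting them is the
assumption of quark-hadron duality, which we do not prove. Equation (\ref{K})
shows what is being assumed. The sum over $X$ is smeared by $f$, and the only
quantity at a sharp energy on a cut is the vector $(H-m_B-i0)^{-1}W|B\rangle$.
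The nonleptonic $b\to s$ width is proportional to
$\mathrm{Im}\langle B|W^\dagger(H-m_B-i0)^{-1}W|B\rangle$ and contains the same
vector. We thus need duality at total energy $m_B$, as for the
$b\to c\bar cs$ part of the lifetime. We do not need it at any fixed $q^2$.
Under this assumption the resonances, with whatever phases they have, and the
continuum must add up to Eq.~(\ref{ope}).

Polynomial weights with $w\propto\sh^2$ at small $\sh$ are convenient, although
they are not strictly admissible. For them we add a power-counting estimate.
Nonlocal terms arise for $\sh\lesssim\Lambda/m_b$, where they are of relative
order $\Lambda/m_b$ \cite{resolved}. The charge-odd spectrum has no photon
pole, so they contribute $(\Lambda/m_b)\int_0^{\Lambda/m_b}\sh^2d\sh
\sim\Lambda^4/m_b^4$, up to logarithms. This is beyond the order kept below.

\section{Smearing}

Consider first the Fermi motion. For a spin-averaged free $b$ quark of
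four-velocity $u$, Lorentz covariance gives
\begin{equation}
\label{fermi}
\int d\Gamma\,(p_--p_+)^\mu\,w(\sh)=c\,\frac{u^\mu}{u^0}\,,
\end{equation}
where $c$ is a constant and $1/u^0$ is the time dilation. The component $\mu=0$
does not depend on $u$. It is reproduced by the conserved density
$\bar b\gamma^0b$ alone. The coefficient of the kinetic operator can be matched
on these states, so the $\lambda_1$ term of $D[w]$ vanishes to all orders in
$\alpha_s$, charm loops included. Relations of this kind are known for
semileptonic moments \cite{becher}. The chromomagnetic parameter $\lambda_2$ is
thus the only hadronic input through order $1/m_b^2$.

We now compute the coefficients at lowest order in $\alpha_s$. Put $x=q^0/m_b$,
$Q=\sqrt{x^2-\sh}$ and $\Delta=1+\sh-2x$. Let $z$ be the cosine of the angle
between $\ell^+$ and $B$ in the dilepton frame, so that $E_--E_+=m_bQz$. From
here on $C_7$ stands for $C_7^{\rm eff}(m_b)$. The odd part of the distribution
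is
\begin{equation}
\label{triple}
\frac{d\Gamma_{\rm odd}}{d\sh\,dx\,dz}=-24\,\Gamma_0\,zQ^2\,
\RE\Big[C_{10}^*\big(\sh\,C_9^{\rm eff}\,\sigma_9+2C_7\,\sigma_7\big)\Big]\,,
\qquad\sigma_i=-\frac1\pi\,\mathrm{Im}\,t_i\big|_{\Delta\to\Delta+i0}\,.
\end{equation}
The tree-level structure functions are known through order $1/m_b^3$
\cite{ahhm,bb}. We use the parameters of Ref.~\cite{bb}, with the corrections
to the states absorbed in $\lambda_{1,2}$, and write
$\hat\lambda_i=\lambda_i/m_b^2$ and $\hat\rho_i=\rho_i/m_b^3$. In our
normalization,
\begin{align}
t_9&=t_0+\hat\lambda_2\frac{6-5x}{\Delta^2}+\hat\rho_1\frac{x}{3\Delta^2}
+\hat\rho_2\left[\frac{x}{\Delta^2}-\frac{4(1-x)^2}{\Delta^3}\right],\nonumber\\
t_7&=t_0+(\hat\lambda_2-\hat\rho_2)\frac{4-3x}{\Delta^2}
+\hat\rho_1\frac{x}{\Delta^2}\,,\label{t}\\
t_0&=\frac1\Delta-\hat\lambda_1\left[\frac{5x}{3\Delta^2}+\frac{4Q^2}{3\Delta^3}\right]
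+\hat\rho_1(1-x)\left[\frac{4x}{3\Delta^3}+\frac{8Q^2}{3\Delta^4}\right].\nonumber
\end{align}
A term $g(x)/\Delta^{n+1}$ integrates over $x$ to
$(-1)^ng^{(n)}/(2^{n+1}n!)$, taken at $x=(1+\sh)/2$, where $Q=(1-\sh)/2$.
With the weight $\mathrm{sgn}\,z$, this rule and Eq.~(\ref{t}) reproduce all the
power corrections to the forward-backward asymmetry in Eq.~(38) of
Ref.~\cite{bb}. For $D[w]$ we need instead $d_i=16\int dx\,Q^3\sigma_i$, and we
find
\begin{align}
d_9&=(1-\sh)^3-2\hat\lambda_2(1-\sh)(4+4\sh-5\sh^2)-\tfrac83\hat\rho_1\sh^3
-12\hat\rho_2\,\sh^2(1-\sh)\,,\nonumber\\
d_7&=(1-\sh)^3-6(\hat\lambda_2-\hat\rho_2)(1-\sh)(1+\sh-\sh^2)
-\tfrac43\hat\rho_1(1+\sh^3)\,.\label{d}
\end{align}
The $\lambda_1$ term is proportional to $5(xQ^3)'-(Q^5)''=0$, in agreement with
Eq.~(\ref{fermi}). Tree-level weak annihilation is supported at
$q=(m_b,\mathbf 0)$, where $E_-=E_+$, so it also vanishes. Accordingly,
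Eq.~(\ref{d}) lacks the pole $\rho_1/(1-\sh)$ that accompanies weak
annihilation in the rate \cite{bb}.

The charm loop enters in two ways. Let $a=4m_c^2/m_b^2$ and $r=\sh/a$. The
factorizable loop gives $C_9^{\rm eff}=C_9+C^{(0)}h$, with
$C^{(0)}=3C_1+C_2+3C_3+C_4+3C_5+C_6$ \cite{bbl}. Soft-gluon emission from the
loop adds $-C_2\lambda_2(1+3\sh)F/(9m_c^2)$ to the combination
$\sh C_9^{\rm eff}+2C_7$ in the asymmetry, with two-body kinematics; see
Eqs.~(35) and (36) of Ref.~\cite{bir}. At $\mu=m_b$ the loop functions are
\begin{equation}
\label{loops}
\begin{gathered}
h=-\frac49\ln\frac a4+\frac8{27}+\frac4{9r}
-\frac49\Big(2+\frac1r\Big)(1-r)\varphi\,,\qquad F=\frac{3(\varphi-1)}{2r}\,,\\
\varphi(r)=\int_0^1\frac{dy}{1-4y(1-y)r-i0}\,.
\end{gathered}
\end{equation}
These functions do not describe the spectrum in the resonance region, and $F$
diverges at threshold. By Sec.~III their integrals are nevertheless the OPE
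coefficients. The sum rule reads
\begin{equation}
\label{master}
D[w]=-\RE\,C_{10}^*\int_0^1d\sh\;w\left[\sh\,(C_9+C^{(0)}h)\,d_9+2C_7\,d_7
-\frac{C_2\lambda_2}{9m_c^2}(1-\sh)^3(1+3\sh)F\right].
\end{equation}
Here we have left out the $O(\alpha_s)$ matrix elements, $O_8$, the small
non-charm loops, and the nonfactorizable charm terms beyond dimension five.

For polynomial $w$ the integrals are elementary. Put $\beta=\sqrt{1-a}$,
$\ell=\mathrm{artanh}\,\beta$ and $\varphi_n=\RE\int_0^1d\sh\,\sh^n\varphi$.
From $\varphi=d(\arcsin\sqrt r)^2/dr$, and from the moments of the equation
$2r(1-r)\varphi'+(1-2r)\varphi=1$, we obtain
\begin{equation}
\label{rec}
\varphi_0=a\Big(\frac{\pi^2}4-\ell^2\Big)\,,\qquad
\varphi_{n+1}=\frac{a}{2n+2}\Big[(2n+1)\varphi_n+\frac1{n+1}-2\beta\ell\Big]\,.
\end{equation}
The same equation gives $F=-3\,d[(1-r)\varphi]/dr$, and hence
$\RE\int_0^1d\sh\,F=3a(1-\beta\ell)$.

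One can see directly how the weight makes the resolved charm term local. For a
gluon of momentum $k$, $F$ is replaced by the form factor $\bar F(r+t,t)$ of
Eq.~(8) of Ref.~\cite{bir}, with $t=k\cdot q/2m_c^2$. In practice $t$ is not
small, which is why a shape function is needed at fixed $q^2$. However,
\begin{equation}
\bar F(r+t,t)=2\int_0^1dy\,y\,F(r+yt)\,,
\end{equation}
as one checks by inserting $F(r)=\frac32\int_0^1d\zeta\,u/(1-ur)$, with
$u=4\zeta(1-\zeta)$, and integrating over $y$. The gluon momentum only shifts
the argument of $F$. Let $U=w(1-\sh)^3(1+3\sh)$, extended by zero outside
$[0,1]$, and let $\xi=at=2k\cdot q/m_b^2$. At fixed $\xi$,
\begin{equation}
\label{shift}
\int d\sh\,U(\sh)\,\bar F(r+t,t)=2\int_0^1dy\,y\int d\sh\,U(\sh-y\xi)\,F(\sh/a)\,.
\end{equation}
(In general $\xi$ is linear in $\sh$, which adds a rescaling to the shift.) The
series in $m_b\Lambda/m_c^2$ has become the Taylor series of the weight in
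$\xi\sim\Lambda/m_b$.

Finally, consider the detector. A smooth response that treats $\ell^+$ and
$\ell^-$ alike replaces $\Omega$ by another smooth odd weight. Equation
(\ref{odd}) still holds, so the $\psi$ peaks cancel however far their tails are
smeared. In a simple model the remaining bias can be removed exactly. Let the
measured momenta be $p'_\pm=(1+\varepsilon_\pm)p_\pm$, with $\varepsilon_\pm$
independent, identically distributed and independent of the kinematics. With
$\mu_n=\langle(1+\varepsilon)^n\rangle$,
\begin{equation}
\big\langle(q'^2)^n(E'_--E'_+)\big\rangle=\mu_n\mu_{n+1}\,(q^2)^n(E_--E_+)\,.
\end{equation}
Dividing the coefficient of $\sh^n$ in $w$ by $\mu_n\mu_{n+1}$ then gives an
unbiased estimator of $D[w]$.

\section{Sensitivity to New Physics}

We take $m_b=4.8$ GeV and $m_c/m_b=0.3$, so that $a=0.36$, $\beta=0.8$ and
$\ell=\ln3$. We consider two weights,
\begin{equation}
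w_1=\sh^2(1-\sh)^2\,,\qquad w_2=w_1\,(1-2\sh)\,(\sh^2-1.006\,\sh+0.2455)\,.
\end{equation}
The first is largest between the two narrow resonances. Their peaks cancel in
its mean but would dominate its statistical error. The quadratic factor in
$w_2$ vanishes at the $J/\psi$ and $\psi(2S)$ masses. The variance involves
$w_2^2$, whose double zeros cancel the squared poles, up to resolution effects
and radiative tails. The zeros also suppress the small asymmetries of $\psi$
decay that arise at higher electroweak order. The factor $1-2\sh$ is chosen so
that the $\lambda_2$ terms nearly cancel in the SM.

For real coefficients write $D[w_i]=-N_iC_{10}\,{\cal C}_i$, with
$N_i=\int_0^1d\sh\,w_i\,\sh(1-\sh)^3$. Then $N_1=1/504$ and
$N_2=2.484\times10^{-5}$. We keep the dimension-six terms only for $C_7$ and
$C_9$. Equations (\ref{master}) and (\ref{rec}) give
\begin{align}
{\cal C}_1={}&C_9+6\,C_7+1.250\,C^{(0)}
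-\hat\lambda_2\big(33.2\,C_9+122.4\,C_7+40.2\,C^{(0)}+8.17\,C_2\big)\nonumber\\
&-\hat\rho_1\big(5.33\,C_9+52.8\,C_7\big)-\hat\rho_2\big(12\,C_9-122.4\,C_7\big)\,,\\
{\cal C}_2={}&C_9+12.89\,C_7+0.936\,C^{(0)}
-\hat\lambda_2\big(2.78\,C_9+102.9\,C_7+4.70\,C^{(0)}+25.1\,C_2\big)\nonumber\\
&+\hat\rho_1\big(13.9\,C_9+14.9\,C_7\big)+\hat\rho_2\big(11.3\,C_9+102.9\,C_7\big)\,.
\end{align}
As representative SM values we use $C_9=4.2$, $C_{10}=-4.2$, $C_7=-0.30$,
$C^{(0)}=0.36$ and $C_2=1.1$. We take $\lambda_2=0.10\pm0.02$ GeV$^2$,
$\rho_1=0.08\pm0.03$ GeV$^3$ and $\rho_2=-0.04\pm0.03$ GeV$^3$, which are
compatible with the inputs of Ref.~\cite{huber}. Listing the leading,
$\lambda_2$, $\rho_1$ and $\rho_2$ terms in that order, we have
\begin{align}
{\cal C}_1&=2.850-0.548-0.005+0.032=2.33\pm0.11\,,\nonumber\\
{\cal C}_2&=0.671-0.044+0.039-0.006=0.66\pm0.02\,.\label{num}
\end{align}
The errors come from the three hadronic parameters, added in quadrature.

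We estimate the omitted higher charm terms from Eq.~(\ref{shift}). Relative to
its value at $\xi=0$, the real part of that integral is
$1-4.8\,\xi-10\,\xi^2+\dots$ for $w_1$ and $1+3.3\,\xi+3.3\,\xi^2+\dots$ for
$w_2$. The soft-gluon terms in ${\cal C}_1$ and ${\cal C}_2$ are $-0.04$ and
$-0.12$. For $|\xi|\simeq0.1$ they change by about $0.02$ and $0.04$. This is
an estimate of a truncation error and not a bound.

Following Ref.~\cite{cheung}, we vary one coefficient at a time and leave aside
perturbative and statistical errors. The hadronic uncertainties then correspond
to
\begin{equation}
\label{new}
|\delta C_9|\simeq0.05\,,\qquad|\delta C_7^{\rm eff}(m_b)|\simeq0.004\,,\qquad
|\delta C_{10}|\simeq0.3\,,
\end{equation}
all from $w_2$. The weight $w_1$ gives $|\delta C_{10}|\simeq0.2$. These
figures replace the ranges (\ref{old}), the first of which corresponds to
$-0.45\lesssim C_7^{\rm eff}(m_b)\lesssim-0.18$ \cite{cheung}.

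The gain comes from the sum rule and not merely from the choice of weight. The
resonance term of Ref.~\cite{cheung}, with $|K|=2.3$, $\alpha=1/133$ and
leptonic widths of $5.5$ and $2.3$ keV, would add $0.9\,\RE\kappa$ to
${\cal C}_2$. Equation (\ref{ope}) leaves no room for such a free term.

We can also compare with the current benchmark observables. In the notation
$\delta C_9=C_9-C_9^{\rm SM}$, the branching ratio for $1<q^2<6$ GeV$^2$ is
$(17.44+3.31\,\delta C_9+\dots)\times10^{-7}$ \cite{aclm}. Its $5\%$
resolved-photon error corresponds to $|\delta C_9|=0.26$. The ratio to
$B\to X_u\ell\nu$ for $q^2>15$ GeV$^2$ is
$(27.00+6.32\,\delta C_9+\dots)\times10^{-4}$ \cite{aclm}. Its
weak-annihilation error of $1.43\times10^{-4}$ \cite{huber} corresponds to
$|\delta C_9|=0.23$. A flat $5\%$ error on a binned low-$q^2$ asymmetry would
translate into a smaller shift, but it would still rest on a model of the
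nonlocal matrix elements. No such matrix elements occur in Eq.~(\ref{ope}).

\section{Conclusions}

The charge-odd part of $B\to X_s\ell^+\ell^-$ is linear in the nonlocal
amplitude. We have shown that, as a result, its smooth moments have a local OPE
to all orders in $\alpha_s$, across the whole charmonium region. For moments of
the lepton energy difference, $\lambda_2$ is the only hadronic parameter
through order $1/m_b^2$, and tree-level weak annihilation is absent. The
resonance phases and the resolved-photon functions are therefore not an
irreducible limit on what this decay can tell us about $C_9$.

Three qualifications apply. First, duality at total energy $m_B$ is assumed, as
for the lifetime, and its violation is not included in Eq.~(\ref{new}). Second,
the central values (\ref{num}) are of lowest order in $\alpha_s$. The
perturbative corrections are calculable, but they are likely to exceed the
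hadronic errors and we have not computed them. Until they and the quark-mass
errors are included, Eq.~(\ref{new}) describes the hadronic uncertainty only.
Third, the measurement must be inclusive. A tight cut on the hadronic mass is
not an admissible weight and would bring shape functions back. Reaching the
precision of Eq.~(\ref{new}) will also take far more events than are available
now.

\begin{thebibliography}{99}

\bibitem{cheung} K. Cheung, ``A Monte Carlo study of the rare decay
$B\to X_s\ell^+\ell^-$,'' hep-ph/9809515.

\bibitem{huber} T. Huber, T. Hurth, J. Jenkins, E. Lunghi, Q. Qin and
K. K. Vos, JHEP {\bf 11} (2024) 130, arXiv:2404.03517.

\bibitem{aclm} P. Alvarez-Cartelle, B. Capdevila, E. Lunghi and J. Matias,
arXiv:2605.06567.

\bibitem{ks} F. Kr\"uger and L. M. Sehgal, Phys. Lett. B {\bf 380}, 199 (1996).

\bibitem{bir} G. Buchalla, G. Isidori and S.-J. Rey, Nucl. Phys. B {\bf 511},
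594 (1998), hep-ph/9705253.

\bibitem{resolved} M. Benzke, T. Hurth and S. Turczyk, JHEP {\bf 10} (2017)
031, arXiv:1705.10366; M. Benzke and T. Hurth, arXiv:2006.00624.

\bibitem{bbns} M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda,
Eur. Phys. J. C {\bf 61}, 439 (2009), arXiv:0902.4446.

\bibitem{highq} B. Grinstein and D. Pirjol, Phys. Rev. D {\bf 70}, 114005
(2004); M. Beylich, G. Buchalla and T. Feldmann, arXiv:1101.5118.

\bibitem{cmw} P. Cho, M. Misiak and D. Wyler, Phys. Rev. D {\bf 54}, 3329
(1996).

\bibitem{pqw} E. C. Poggio, H. R. Quinn and S. Weinberg, Phys. Rev. D {\bf 13},
1958 (1976); F. Le Diberder and A. Pich, Phys. Lett. B {\bf 289}, 165 (1992).

\bibitem{sterman} G. Sterman, Phys. Rev. D {\bf 17}, 2773 and 2789 (1978).

\bibitem{bbl} G. Buchalla, A. J. Buras and M. E. Lautenbacher,
Rev. Mod. Phys. {\bf 68}, 1125 (1996).

\bibitem{hqe} J. Chay, H. Georgi and B. Grinstein, Phys. Lett. B {\bf 247}, 399
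(1990); I. I. Bigi, N. G. Uraltsev and A. I. Vainshtein, Phys. Lett. B
{\bf 293}, 430 (1992); A. V. Manohar and M. B. Wise, Phys. Rev. D {\bf 49},
1310 (1994).

\bibitem{becher} T. Becher, H. Boos and E. Lunghi, arXiv:0708.0855.

\bibitem{ahhm} A. Ali, G. Hiller, L. T. Handoko and T. Morozumi, Phys. Rev. D
{\bf 55}, 4105 (1997); G. Buchalla and G. Isidori, hep-ph/9801456; M. Gremm and
A. Kapustin, Phys. Rev. D {\bf 55}, 6924 (1997).

\bibitem{bb} C. W. Bauer and C. N. Burrell, hep-ph/9911404.

\end{thebibliography}
\end{document}
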